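# No slow manifold in Lorenz's five-mode model: on separatrix splitting at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the conservative five-mode model of Rossby and gravity waves with which Lorenz, in 1986, tested the existence of an atmospheric slow manifold. Numerics and formal asymptotics indicate that there is no such manifold, while Melnikov's method applies only when the coupling $b$ is small. We settle the question for every $b\neq0$. At small amplitude $\rho$, the splitting of the Rossby separatrix lies between constant multiples of $\rho^k e^{-\pi/(2\rho)}$ and $e^{-\pi/(2\rho)}$, for some $k=k(b)$. One can take $k=0$ outside a discrete set of couplings, and this set does not meet $0<|b|\le 1/2$. It follows that the gravity waves cannot be slaved to the Rossby waves, even by a continuous function. The proof does not require a Stokes constant to be non-zero. Instead we bound the splitting from below by an obstruction that is analytic in $\rho^2$. We then show, by divisibility by a large prime, that this obstruction is non-zero at certain imaginary amplitudes.

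## 1. Introduction

The atmosphere and the oceans move on two well separated time scales. Rossby waves carry the weather and evolve over days, whereas gravity waves oscillate within hours. A forecast started from raw observations is polluted by fast oscillations, and much effort has gone into removing them from the initial data. Leith [11] and Lorenz [13] gave this procedure a geometric meaning. They proposed a *slow manifold*, that is, an invariant manifold on which the fast variables are functions of the slow ones.

Such a manifold would be normally elliptic, so that Fenichel's persistence theorem [6] does not apply. In analytic Hamiltonian systems there are manifolds that are invariant up to an exponentially small error [7, 10]. The question is whether this error can be removed. To examine it, Lorenz [14] introduced a model with three Rossby modes and two gravity modes, coupled through a parameter $b$. He found that the schemes for computing a slow manifold diverge. Lorenz and Krishnamurthy [15] added forcing and damping, and observed numerically that the orbit leaving a steady zonal flow develops gravity waves. A local construction by Jacobs [9] then opened a debate on the meaning of these observations.

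The rigorous results of Camassa [4], Camassa and Tin [5] and Birtea et al. [3] on the splitting of this orbit rely on Melnikov's method, and treat $b$ as a small parameter. The physically relevant limit is a different one: $b$ is fixed and the amplitude $\rho$, which plays the role of the Rossby number, tends to zero. For this limit Vanneste [17, 18] derived formally that the emitted waves have size $e^{-\pi/(2\rho)}$. The prefactor is a Stokes constant, which depends nonlinearly on $b$ and is evaluated numerically. The rigorous theory of exponentially small splitting at a saddle-centre [8, 12] gives a splitting when a constant of this kind is non-zero; see [2] for a recent account. It leaves the question open at any coupling where the constant vanishes.

This paper treats all couplings at once. For every $b\ne0$ and every small $\rho$, we prove that the splitting $X_*$ satisfies
$$
C^{-1}\rho^{k}e^{-\pi/(2\rho)}\le |X_*|\le C e^{-\pi/(2\rho)}
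$$
(Theorem 6.2), and we deduce that no continuous slow manifold exists (Corollary 6.3). Outside a discrete set of couplings $k=0$, which confirms the order of magnitude predicted in [17]. This includes Lorenz's value $b=1/2$ (Proposition 6.4).

Two ingredients of the proof are classical. One is the continuation of the separatrix towards its complex singularities [8, 12]. The other is the use of a reflection across the imaginary time axis to exclude a symmetric connection, as in Amick and McLeod [1]. The new step replaces the evaluation of the Stokes constant. If the splitting were too small, there would be a family of single-valued solutions depending analytically on $\rho^2$. This family would extend to negative $\rho^2$, where the slow and fast frequencies resonate. We show that it cannot cross a resonance of large prime order.

The paper is organized in the following way. Section 2 introduces the model, and Section 3 relates slow manifolds to the splitting. Section 4 continues the separatrix to complex time. Section 5 constructs the analytic obstruction, and Section 6 proves the main results. Section 7 discusses their scope.

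## 2. Model

The model of [14] is
$$
\begin{aligned}
U'&=-VW+bVZ, &\qquad X'&=-Z,\\
V'&=UW-bUZ, & Z'&=X+bUV,\\
W'&=-UV,
\end{aligned}\tag{2.1}
$$
where $(U,V,W)$ are the Rossby modes, $(X,Z)$ are the gravity modes, and $b\ne0$. It has the two first integrals
$$
\rho^2=U^2+V^2,\qquad E=V^2+W^2+X^2+Z^2 .
$$
Fix $\rho>0$ and let
$$
U=\rho\sin\tfrac\eta2,\quad V=\rho\cos\tfrac\eta2,\quad W=-\tfrac p2,\quad X=-\tfrac b2\zeta,\quad Z=\tfrac b2 q .
$$
With $\beta:=b^2$ and $\kappa:=1+\beta$, system (2.1) becomes
$$
\eta'=p+\beta q,\qquad p'=\rho^2\sin\eta,\qquad \zeta'=q,\qquad q'=-\zeta+\rho^2\sin\eta .\tag{2.2}
$$
Equivalently,
$$
\eta''-\beta\zeta''=\rho^2\sin\eta,\qquad \zeta''+\zeta=\rho^2\sin\eta .\tag{2.3}
$$
This is a slow pendulum coupled to a fast oscillator. It is reversible with respect to
$$
\mathcal R(\eta,p,\zeta,q)=(2\pi-\eta,\,p,\,-\zeta,\,q).
$$

The equilibria have $\sin\eta=p=\zeta=q=0$. Those at $\eta=0$ and $\eta=2\pi$ are the *Hadley points* $H_+$ and $H_-$. Their eigenvalues $s$ solve $s^2(1+s^2)=\rho^2(1+\kappa s^2)$. Hence they are saddle-centres with eigenvalues $\pm\lambda$ and $\pm i\sqrt\gamma$, where
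$$
\rho^2=\gamma\lambda^2,\qquad \gamma=\frac{1+\lambda^2}{1+\kappa\lambda^2}.\tag{2.4}
$$
Since $\lambda=\rho+O(\rho^3)$, we use $\lambda>0$ as the small parameter.

## 3. Geometric analysis of the slow manifold

Let $\Gamma$ be the branch of the one-dimensional unstable manifold of $H_+$ that leaves with $\eta>0$. Then $\mathcal R\Gamma$ is a branch of the stable manifold of $H_-$. This section shows that a slow manifold has to contain both.

**Lemma 3.1.** *A solution that tends to $H_+$ as $t\to-\infty$, with $\eta>0$, lies on $\Gamma$.*

*Proof.* The solution lies on the local centre-unstable manifold, which is foliated by unstable fibres over a centre manifold [6]. It is therefore backward asymptotic to an orbit on the centre manifold, and this orbit has $E=\rho^2$. It suffices to show that $E$, restricted to the centre manifold, has a strict local minimum at $H_+$.

The quadratic part of $4(E-\rho^2)$ is $p^2+\beta(\zeta^2+q^2)-\rho^2\eta^2$, and it is conserved by the linearized flow. For a non-zero solution in the centre eigenspace, $\eta$ and $\zeta$ are multiples of the same cosine. At a zero of this cosine the quadratic part is positive. ∎

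The next definition asks very little of a slow manifold. In particular it requires no smoothness, and it concerns a single value of $\rho$.

**Definition 3.2.** Let $L\ge4\rho$. A *slow manifold of amplitude $\rho$* is the graph $\mathcal M$ of a continuous map $(U,V,W)\mapsto(X,Z)$, defined for $U^2+V^2=\rho^2$ and $|W|<L$, with the following two properties:

1. $\sqrt{X^2+Z^2}\le L/(4+4|b|)$ on $\mathcal M$.
2. A solution starting on $\mathcal M$ stays on it, in both directions of time, while $|W|<L$.

**Lemma 3.3.** *If a non-constant solution on a slow manifold meets $\eta=0$ or $\eta=\pi$, then it crosses this level.*

*Proof.* Let the solution meet the level $\eta_*\in\{0,\pi\}$ at $t=0$, and put $\xi=\eta-\eta_*$. Only the case $\xi'(0)=0$ needs attention, and then $\xi''(0)=-\beta\zeta(0)$. If $\zeta(0)=0$, then $q(0)\neq0$ because the solution is not constant. Hence $\xi'''(0)=-\beta q(0)\ne0$, and $\xi$ changes sign.

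We show that $\zeta(0)\neq0$ is impossible. Changing the sign of $\xi$ if necessary, choose $s>0$ such that $\xi''<0$, $q'\neq0$, $|\xi|<1$ and $|W|<L$ on $[-s,s]$. Choose $\ell_0$ with $\xi(\pm s)<\ell_0<0$. Now move the initial point slightly on $\mathcal M$, so that $\xi(0)>0$. All these inequalities persist.

For $\ell\in[\ell_0,0]$ the equation $\xi=\ell$ has two solutions $t_-(\ell)<t_+(\ell)$, which depend continuously on $\ell$. The integral $\int_{t_-}^{t_+}\sin\xi\,dt$ is positive for $\ell=0$. It is negative for $\ell=\ell_0$, because this holds for the unperturbed solution. It therefore vanishes for some $\ell$. Since $p'=\pm\rho^2\sin\xi$, the solution has the same $(\eta,p)$ at the times $t_\pm(\ell)$, but different values of $q$. This cannot happen on a graph. ∎

**Proposition 3.4.** *If there is a slow manifold of amplitude $\rho$, then $\zeta=0$ at every point of $\Gamma$ with $\eta=\pi$.*

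*Proof.* Consider the solutions on $\mathcal M$ with $\eta(0)=\pi/2$ and $|W(0)|\le L/2$. By conservation of $E$, the value of $W^2$ changes by at most $\rho^2+L^2/16\le L^2/8$. Hence these solutions stay on $\mathcal M$ for all time. If $|W(0)|=L/2$, then $|W|>L/3$ while $|bZ|\le L/4$. Thus $\eta'=-2(W-bZ)$ has a fixed sign and is bounded away from zero.

Follow the solutions backwards. Those that reach $\eta=0$ first, and those that reach $\eta=\pi$ first, form two disjoint non-empty subsets of the segment of initial points. Both subsets are open by Lemma 3.3. Hence some solution satisfies $0<\eta<\pi$ for all $t\le0$.

Along this solution $p$ is monotone, so $\sin\eta=0$ on its $\alpha$-limit set. By (2.2) this connected invariant set is an equilibrium. The equilibrium at $\eta=\pi$ has $E=0$, whereas the solution has $E\ge\rho^2/2$. The limit is therefore $H_+$, and Lemma 3.1 gives $\Gamma\subset\mathcal M$.

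The set $\mathcal R\mathcal M$ is also a slow manifold, so $\mathcal R\Gamma\subset \mathcal M$ as well. If $(\pi,p,\zeta,q)\in\Gamma$, then both points $(\pi,p,\pm\zeta,q)$ lie on the graph $\mathcal M$. Thus $\zeta=0$. ∎

## 4. The separatrix in complex time

From now on $\beta$ ranges over a bounded interval $(0,\bar\beta]$. Constants may depend on $\bar\beta$, but not on $\lambda$. The separatrix of the pendulum is described by
$$
\eta_0(t)=4\arctan e^{\lambda t},\qquad Y(t)=\frac{\lambda}{\cosh\lambda t}.
$$
These functions satisfy
$$
\begin{gathered}
\eta_0'=2Y,\qquad \lambda^2\sin\eta_0=2Y',\qquad \lambda^2\cos\eta_0=\lambda^2-2Y^2,\\
Y'^2=Y^2(\lambda^2-Y^2),\qquad Y''=\lambda^2Y-2Y^3 .
\end{gathered}\tag{4.1}
$$
Let $T:=\pi/(2\lambda)$. The poles of $Y$ are the odd multiples of $iT$. If $\delta(t)$ is the distance from $t$ to the nearest pole, then
$$
\tfrac2\pi\lambda\,\delta(t)\le|\cosh\lambda t|\le\sinh(\lambda\delta(t)).\tag{4.2}
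$$
For $R\geq3$ and $\lambda\le1/(R+1)$ define
$$
D:=\{t\in\mathbb C \mid \operatorname{Re}t<2,\ \ \delta(t-s)>R\text{ for all }s\ge0\}.
$$
This domain is simply connected, so $\eta_0$ is holomorphic on it. Both $\eta_0$ and $Y$ change sign under $t\mapsto t+2iT$. We use the weights
$$
a:=|Y|,\qquad m:=a+\lambda .
$$
On $D$ we have $a\le2/R$ and $m\le3/R$. Moreover (4.1) gives $|Y'|\le am$, and $|Y^{(j)}|\le Cam^j$ for $j\le3$.

**Lemma 4.1.** *Let $j\ge1$, $k\ge0$ and $j+k\ge2$. There is a constant $C$, independent of $R$ and $\lambda$, such that*
$$
\int_0^\infty (a^jm^k)(t-s)\,ds\le C\,(a^jm^{k-1})(t),\qquad t\in D.
$$

*Proof.* Recall that $|\cosh\lambda t|^2=\sinh^2(\lambda\operatorname{Re}t)+\cos^2(\lambda\operatorname{Im}t)$. For $\operatorname{Re}t\le-1/\lambda$ this gives $a\asymp\lambda e^{\lambda\operatorname{Re}t}$ and $m\asymp\lambda$, and the claim follows.

For $-1/\lambda\le\operatorname{Re}t\le0$ it gives $a\asymp m\asymp(|\operatorname{Re}t|+\chi)^{-1}$, where $\chi=|\cos(\lambda\operatorname{Im}t)|/\lambda$. The integral is then at most $C(\lambda^{j+k-1}+a^{j+k-1})\le Ca^{j+k-1}$.

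Finally, for $0<\operatorname{Re}t<2$, use $|Y'|\le am$ and $m\le1$. The weights change by a bounded factor along the remaining segment, which therefore contributes at most $Ca^jm^k\le Ca^jm^{k-1}$. ∎

**Proposition 4.2.** *There are $d,C>0$ such that the following holds for all small $\lambda$. Along $\Gamma$, the angle $\eta$ increases until it reaches $\pi$. Choose this instant as $t=0$. Then $(\eta,\zeta)$ is holomorphic near*
$$
\Omega:=\{t\in\mathbb C\mid \operatorname{Re}t\le0,\ |Y(t)|^2\le d\}.
$$
*It commutes with complex conjugation, it changes sign under $t\mapsto t+2iT$, and*
$$
|\eta-\eta_0|\le\min(1,C|Y|),\qquad|\zeta|\le C|Y|\qquad\text{on }\Omega.\tag{4.3}
$$

*Proof.* Let $c=1/(1+\kappa\lambda^2)$, so that $\gamma=c(1+\lambda^2)=1-\beta c\lambda^2$. Write $\eta=\eta_0+u$ and $\zeta=2cY'+v$. By (4.1), system (2.3) becomes
$$
u''-\beta v''=N(u)-\beta r,\qquad v''+v=N(u)+r,
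$$
where
$$
r=12cY^2Y',\qquad N(u)=\gamma\left[2Y'(\cos u-1)+(\lambda^2-2Y^2)\sin u\right].
$$
The second equation is solved by $v=\mathcal G(N(u)+r)$, with $\mathcal Gf(t):=\int_0^\infty f(t-s)\sin s\,ds$. The first one then reads
$$
u''-(\lambda^2-2Y^2)u=-\beta r+\mathcal N(u),\tag{4.4}
$$
where
$$
\mathcal N(u):=N(u)-(\lambda^2-2Y^2)u+\beta\,\mathcal G\big(N(u)''+r''\big).
$$

For holomorphic functions on $D$, introduce the norms
$$
\|u\|=\max_{j\le2}\,\sup_D\frac{|u^{(j)}|}{a^2m^j},\qquad \|f\|_*=\sup_D\frac{|f|}{a^2m^2}.
$$
The operator on the left of (4.4) annihilates $Y$. It has the right inverse
$$
\mathcal Kf=Y\int_{-\infty}^tY^{-2}\int_{-\infty}^{t'}Yf ,
$$
with integration along horizontal rays. By Lemma 4.1 the inner integral is at most $Ca^3m\|f\|_*$, and the outer one is at most $Ca\|f\|_*$. This bounds $\mathcal Kf$ and its first derivative, and the differential equation bounds the second. Thus $\|\mathcal Kf\|\le C_0\|f\|_*$, with $C_0$ independent of $R$.

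Since $\|r\|_*\le12$, we work in the ball $\|u\|\le M:=12C_0\bar\beta+1$. The coefficients $Y'$ and $\lambda^2-2Y^2$ have $j$-th derivatives of size $O(m^{2+j})$, and $\gamma-1=O(\lambda^2)$. Hence, for $u$ and $\tilde u$ in this ball,
$$
|N(u)-N(\tilde u)-(\lambda^2-2Y^2)(u-\tilde u)|+|N(u)''-N(\tilde u)''|\le Ca^2m^4\|u-\tilde u\| .
$$
Also $|r''|\le Ca^2m^4$. By Lemma 4.1, $\mathcal G$ turns a bound $a^2m^4$ into a bound $Ca^2m^3$. Since $m\le3/R$,
$$
\|\mathcal N(0)\|_*\le \frac CR,\qquad\|\mathcal N(u)-\mathcal N(\tilde u)\|_*\le \frac CR\|u-\tilde u\|,
$$
where $C$ does not depend on $R$.

Fix $R$ large. Then $u\mapsto\mathcal K(-\beta r+\mathcal N(u))$ is a contraction of the ball. Its fixed point gives a solution of (2.3) with $|u^{(j)}|\le Ma^2m^j$ and $|\zeta|\le Cam$. The two symmetries follow from the uniqueness of the fixed point. This solution tends to $H_+$ with $\eta\sim4e^{\lambda t}$, so it parametrizes $\Gamma$.

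For real $t<2$ and small $\lambda$ we have $\eta'\ge2a-Ma^2m>0$, and $\eta(\pm1)=\pi\pm2\lambda+O(\lambda^2)$. Hence $\eta$ first reaches $\pi$ at some $t_0\in(-1,1)$.

Let $d=(4R)^{-2}$. By (4.2), every $t\in\Omega$ has $\delta(t)>R+1$, so that $t+[-1,1]\subset D$. On this segment $a$ changes by a bounded factor. Therefore $|\eta(t+t_0)-\eta_0(t)|$ and $|\zeta(t+t_0)|$ are at most $Ca(t)$. The first quantity is also at most $4/R+4M/R^2$, which is less than $1$ for $R$ large. Translating time by $t_0$ completes the proof. ∎

With this origin of time, define
$$
\zeta_*:=\zeta(0),\qquad X_*:=-\tfrac b2\zeta_*,\qquad J:=|\zeta_*|\,e^{T}.
$$
Thus $X_*$ is the value of $X$ when $\Gamma$ first meets $V=0$. At that section, the distance between $\Gamma$ and $\mathcal R\Gamma$ is $2|X_*|$.

The splitting is amplified along the imaginary axis. There $Y(i\tau)=\lambda/\cos\lambda\tau$ increases from $\lambda$ to $\sqrt d$ on an interval $[0,\tau_1]$, with $0<T-\tau_1\le \pi/(2\sqrt d)$. On this interval $\operatorname{Re}\eta_0(i\tau)=\pi$. Let
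$$
A(\tau):=\operatorname{Re}\eta(i\tau)-\pi,\qquad B(\tau):=\operatorname{Re}\zeta(i\tau).
$$

**Proposition 4.3.** *For small $\lambda$, we have $J\le C$ and $\int_0^{\tau_1}(|A|+|B|)\,d\tau\le CJ$.*

*Proof.* The real part of (2.3) is
$$
\ddot A-\beta\ddot B=QA,\qquad\ddot B-B=QA,\qquad Q:=\rho^2\cosh(\operatorname{Im}\eta)\,\frac{\sin A}{A},
$$
where the dot denotes $d/d\tau$. The initial values are $A=\dot A=\dot B=0$ and $B=\zeta_*$. By (4.1), $\lambda^2\cosh(\operatorname{Im}\eta_0)=2Y^2-\lambda^2$. Together with (4.3), this gives $0\le Q\le CY^2$. Hence
$$
\int_0^{\tau_1}Q\,d\tau\le C\lambda\tan\lambda\tau_1\le C\sqrt d .
$$
Integrating the equations,
$$
B=\zeta_*\cosh\tau+\int_0^\tau\sinh(\tau-s)\,QA\,ds,\qquad A=\beta(B-\zeta_*)+\int_0^\tau(\tau-s)\,QA\,ds .
$$
Thus $A$ solves a Volterra equation with a non-negative kernel and free term $\beta\zeta_*(\cosh\tau-1)$. Gronwall's inequality, applied to $e^{-\tau}|A|$, gives $|A|+|B|\le C|\zeta_*|e^\tau$. This proves the second claim.

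Positivity of the kernel gives $\zeta_*A\ge0$, so that $|B|\ge|\zeta_*|\cosh\tau$. The first claim follows at $\tau=\tau_1$, where $B$ is bounded by (4.3). ∎

## 5. Single-valued solutions

If $\zeta_*=0$, then $A=B=0$, and the solution can be reflected across the imaginary axis. It then has the form
$$
\eta=\eta_0+Y'g(x),\qquad \zeta=Y'h(x),\qquad x:=Y^2,\tag{5.1}
$$
with $g$ and $h$ holomorphic in a disc that does not depend on $\lambda$. This section makes the observation quantitative.

Put $\mu=\lambda^2$. By (4.1), $(Y'g)''=Y'\,\mathcal D_\mu g$, where
$$
\mathcal D_\mu:=\mu(2\vartheta+1)^2-x(2\vartheta+2)(2\vartheta+3),\qquad\vartheta:=x\frac{d}{dx}.
$$
Moreover $\rho^2\sin\eta=Y'S(g)$, where
$$
S(g):=\gamma\left[2\cos(Y'g)+(\mu-2x)\frac{\sin(Y'g)}{Y'}\right].
$$
The bracket involves $Y'$ only through $Y'^2=x(\mu-x)$, so it is an entire function of $(g,x,\mu)$. For $\mu=0$ we get $S(g)=2e^{-xg}$. With $G=(g,h)$, system (2.3) becomes
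$$
F(G;\mu,\beta):=\big(2+\mathcal D_\mu(g-\beta h)-S(g),\ \ h+\mathcal D_\mu h-S(g)\big)=0.\tag{5.2}
$$

Let $\mathcal A_j$ be the Banach space of power series $\sum f_nx^n$ with norm $\sum(1+n)^j|f_n|(d/8)^n$. The space $\mathcal A_0$ is a Banach algebra, and the inclusion $\mathcal A_2\subset\mathcal A_0$ is compact. Thus $F$ maps $\mathcal A_2\times\mathcal A_2$ to $\mathcal A_0\times\mathcal A_0$. It is holomorphic in $G$ and in the complex parameters $(\mu,\beta)$, for $\beta$ bounded and $\mu$ small.

**Proposition 5.1.** *For each small $\lambda$ there is a pair $G_\lambda$, in a fixed compact subset of $\mathcal A_2\times\mathcal A_2$, such that $\|F(G_\lambda;\lambda^2,\beta)\|\le CJ$.*

*Proof.* We have $x=4\lambda^2e^{2\lambda t}/(1+e^{2\lambda t})^2$, which is a Koebe function of $e^{2\lambda t}$. It maps the half-plane $\operatorname{Re}t<0$, taken modulo $2iT$, conformally onto $\mathbb C\setminus(\{0\}\cup[\lambda^2,\infty))$.

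By Proposition 4.2, the functions $\tilde g=(\eta-\eta_0)/Y'$ and $\tilde h=\zeta/Y'$ have period $2iT$ and are bounded as $\operatorname{Re}t\to-\infty$. They are therefore holomorphic functions of $x$ in the disc $|x|<d$ slit along $[\lambda^2,d)$, and they solve (5.2) there. For $d/2\le|x|\le d$ they are bounded uniformly in $\lambda$, because $|Y'|^2=|x||\lambda^2-x|$.

Let $g$ and $h$ be the Cauchy integrals of $\tilde g$ and $\tilde h$ over the circle $|x|=d$, and put $G_\lambda=(g,h)$. These functions are holomorphic for $|x|<d$ and uniformly bounded for $|x|\le d/2$. This gives the compactness.

The two sides of the slit are the images of $t=\pm i\tau$, $0\le\tau\le\tau_1$. Since $dx=2YY'\,dt$, the forms $\tilde g\,dx$ and $\tilde h\,dx$ are regular in $t$, also at the tip $t=0$. Cauchy's formula in the slit disc gives
$$
(\tilde g-g,\ \tilde h-h)(x)=\frac2\pi\int_0^{\tau_1}\frac{(A(\tau),B(\tau))\,Y(i\tau)}{Y(i\tau)^2-x}\,d\tau .
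$$
On the circle $|x|=d/2$, the distance to the slit is at least $\frac12|x-d/2|$. By Proposition 4.3, these differences and their first two derivatives are bounded there by $CJ|x-d/2|^{-3}$. Since $(\tilde g,\tilde h)$ solves (5.2), and since $g$ and $\tilde g$ are bounded, the same bound holds for $F(G_\lambda;\lambda^2,\beta)$.

The maximum principle, applied to $(x-d/2)^3F$, now gives $|F|\le CJ$ for $|x|\le d/4$. The bound on the norm follows from Cauchy's estimates. ∎

The next Lemma is a Lyapunov–Schmidt reduction. It rests on the fact that a singular differential operator has finite index on convergent power series, compare with Malgrange [16].

**Lemma 5.2.** *Suppose that $F(G^0;0,\beta_0)=0$. Then there is a holomorphic map $\hat G(\mu,\beta)$, defined near $(0,\beta_0)$, such that*
$$
\|F(\hat G(\mu,\beta);\mu,\beta)\|\le C\,\|F(G;\mu,\beta)\|
$$
*for all $(G,\mu,\beta)$ near $(G^0,0,\beta_0)$.*

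*Proof.* With $G^0=(g^0,h^0)$, the derivative of $F$ with respect to $G$ is
$$
(\varphi,\psi)\mapsto\big(\mathcal D_0(\varphi-\beta_0\psi)+2xe^{-xg^0}\varphi,\ \ \psi+\mathcal D_0\psi+2xe^{-xg^0}\varphi\big).
$$
We have $\mathcal D_0x^n=-(2n+2)(2n+3)x^{n+1}$, so $\mathcal D_0$ is an isomorphism from $\mathcal A_2$ onto $x\mathcal A_0$. The terms without $\mathcal D_0$ are compact. Hence the derivative is a Fredholm operator.

It is also injective. Let $(\varphi,\psi)$ be in its kernel, and suppose that all coefficients of order less than $n$ vanish. The coefficient of $x^n$ in the second component gives $\psi_n=0$. The coefficient of $x^{n+1}$ in the first component then gives $[2-(2n+2)(2n+3)]\varphi_n=0$, so that $\varphi_n=0$.

The derivative therefore has a bounded left inverse $\Lambda$. By the Implicit Function Theorem, $\Lambda F=0$ has a holomorphic solution $\hat G(\mu,\beta)$ through $G^0$. Near $(G^0,0,\beta_0)$ the derivative of $\Lambda F$ is within $1/2$ of the identity. Thus $\|G-\hat G(\mu,\beta)\|\le2\|\Lambda F(G;\mu,\beta)\|$. The claim follows because $F$ is locally Lipschitz. ∎

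## 6. Splitting of the separatrix

Equation (5.2) also makes sense for $\mu<0$. There both pairs of eigenvalues of $H_+$ are imaginary, and they can resonate. The following Proposition exploits the resonances of prime order.

**Proposition 6.1.** *Let $\beta>0$. There is no holomorphic map $G(\mu)$, defined near $\mu=0$, with $F(G(\mu);\mu,\beta)\equiv0$.*

*Proof.* Suppose that there is one. For small complex $\mu=\lambda^2\ne0$, put
$$
z=e^{\lambda t},\qquad \eta_0=4\arctan z,\qquad Y=\frac{2\lambda z}{1+z^2},\qquad \frac d{dt}=\lambda z\frac d{dz}.
$$
The identities (4.1) remain valid. Hence (5.1) gives odd power series $\eta=\sum\eta_jz^j$ and $\zeta=\sum\zeta_jz^j$, with $j=1,3,5,\dots$, that solve (2.3) with $\rho^2=\gamma\mu$. The first coefficient is $\eta_1=4+2\mu g(0)$, which is non-zero for small $\mu$. By rescaling $z$ we may assume that $\eta_1=1$.

Write $\sin\eta-\eta=\sum\nu_jz^j$. Then (2.3) reads
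$$
j^2\mu(\eta_j-\beta\zeta_j)=(1+j^2\mu)\zeta_j=\gamma\mu(\eta_j+\nu_j).
$$
Eliminating $\zeta_j$ and using $\gamma(1+\kappa\mu)=1+\mu$, we obtain
$$
(j^2-1)(j^2\mu+\gamma)\,\eta_j=\gamma(1+\kappa j^2\mu)\,\nu_j.\tag{6.1}
$$

Let $P$ be a large prime. The resonance condition $\gamma=-P^2\mu$ is equivalent to
$$
\kappa P^2\mu^2+(P^2+1)\mu+1=0 .
$$
This equation has a root $\mu\sim-P^{-2}$, which lies in the domain of $G$ when $P$ is large. Take this root and put $\sigma=\kappa\gamma$. Then
$$
\sigma^2-(P^2+1)\sigma+\kappa P^2=0,\tag{6.2}
$$
and (6.1) becomes
$$
(j^2-1)(j^2-P^2)\,\eta_j=(j^2\sigma-P^2)\,\nu_j.\tag{6.3}
$$
For $j=P$ this says that $(\sigma-1)\nu_P=0$. As $P\to\infty$ we have $\sigma\to\kappa\ne1$. Hence $\nu_P=0$ for all large $P$.

Now extend the $P$-adic valuation from $\mathbb Q$ to $\mathbb Q(\kappa)$ in such a way that $\kappa$ is *integral*, that is, has non-negative valuation. If $\kappa$ is transcendental, the Gauss extension does this. If $\kappa$ is algebraic, every extension does it once $P$ is large. Extend the valuation further to $\mathbb Q(\kappa,\sigma)$. Since (6.2) is monic, $\sigma$ is integral.

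The coefficient $\nu_j$ is a sum, over odd $l$ with $3\le l\le j$, of $\pm1/l!$ times the coefficient of $z^j$ in $\eta^l$. The latter is a polynomial in $\eta_1,\dots,\eta_{j-2}$ with integer coefficients. For odd $j$ with $3\le j\le P-2$, neither $j!$ nor $(j^2-1)(j^2-P^2)$ is divisible by $P$. By induction in (6.3), the coefficients $\eta_3,\dots,\eta_{P-2}$ belong to $\mathbb Q(\kappa,\sigma)$ and are integral.

Consequently all the terms of $\nu_P$ with $l<P$ are integral. The remaining term is $\pm\eta_1^P/P!=\pm1/P!$, which is not integral. Thus $\nu_P\neq0$, a contradiction. ∎

**Theorem 6.2.** *For every $b\neq0$ there are $k\ge0$ and $C,\rho_0>0$ such that*
$$
C^{-1}\rho^ke^{-\pi/(2\rho)}\le|X_*|\le Ce^{-\pi/(2\rho)}\qquad\text{for all }0<\rho<\rho_0 .\tag{6.4}
$$

*Proof.* We have $|X_*|=\frac12|b|Je^{-T}$ and $T=\pi/(2\rho)+O(\rho)$. The upper bound therefore follows from Proposition 4.3.

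Suppose that the lower bound fails for every $k$. Then there is a sequence $\lambda_n\to0$ with $J\le\lambda_n^n$ at $\lambda=\lambda_n$. By Proposition 5.1, after passing to a subsequence, $G_{\lambda_n}$ converges to some $G^0$ with $F(G^0;0,\beta)=0$. Lemma 5.2 gives
$$
\|F(\hat G(\lambda_n^2,\beta);\lambda_n^2,\beta)\|\le C\lambda_n^n
$$
for large $n$. Hence the holomorphic function $\mu\mapsto F(\hat G(\mu,\beta);\mu,\beta)$ cannot have a zero of finite order at $\mu=0$. It vanishes identically, which contradicts Proposition 6.1. ∎

**Corollary 6.3.** *Let $b\ne0$. System (2.1) has no slow manifold of amplitude $\rho$, for any $0<\rho<\rho_0$. In particular, no continuous graph $(U,V,W)\mapsto(X,Z)$ over a neighbourhood of the origin of $\mathbb R^3$ is locally invariant.*

*Proof.* The first claim follows from Proposition 3.4, because $\zeta_*\ne0$.

For the second claim, notice that a solution with $U=V=0$ keeps $(U,V,W)$ fixed and rotates $(X,Z)$. An invariant graph must therefore have $X=Z=0$ over the $W$-axis. Fix a small $L>0$. By uniform continuity, the restriction of the graph to $U^2+V^2=\rho^2$, $|W|<L$ satisfies Definition 3.2 for all small $\rho$. This contradicts the first claim. ∎

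### 6.1. Exact order of the splitting

The two bounds in (6.4) have the same order when $k=0$. The last Proposition shows that this is the rule.

**Proposition 6.4.** *Estimate (6.4) holds with $k=0$ for $0<|b|\le1/2$. In any bounded interval, it holds with $k=0$ for all but finitely many $b$.*

*Proof.* Call $\beta>0$ *exceptional* if $\liminf_{\lambda\to0}J=0$. By Proposition 5.1, for each exceptional $\beta\le\bar\beta$ the equation $F(G;0,\beta)=0$ has a solution in a fixed compact subset of $\mathcal A_2\times\mathcal A_2$.

Write $w=-xg=\sum_{n\ge1}w_nx^n$, $e^w=\sum f_nx^n$ and $h=\sum h_nx^n$. The equation $F(G;0,\beta)=0$ gives $h_0=2$ and, for $n\ge1$,
$$
\begin{gathered}
h_n=2n(2n+1)h_{n-1}+2f_n,\qquad w_n=\frac{f_n}{n(2n+1)}-\beta h_{n-1},\\
f_n=w_n+\sum_{j=1}^{n-1}\frac jn\,w_jf_{n-j}.
\end{gathered}\tag{6.5}
$$
These relations determine $w_n$, $f_n$ and $h_n$ as polynomials in $\beta$ of degree at most $n$.

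Let $0\le\beta\le1/4$. We prove by induction that
$$
|w_n|,\ |f_n|\le(2n-1)!,\qquad \left|\frac{h_n}{(2n+1)!}-2\right|<\frac23 .\tag{6.6}
$$
The bound on $h_n$ follows from the bounds on $f_1,\dots,f_n$, because
$$
\frac{h_n}{(2n+1)!}=2+\sum_{j=1}^n\frac{2f_j}{(2j+1)!},\qquad\sum_{j\ge1}\frac1{j(2j+1)}=2-2\ln2<\frac23 .
$$
For $n=1$ we have $w_1=f_1=-3\beta$. For $n\ge2$, use $(2j-1)!\,(2n-2j-1)!\le(2n-3)!$. The sum in (6.5) is then at most $\frac12(n-1)(2n-3)!\le(2n-1)!/12$. Also $|\beta h_{n-1}|\le\frac23(2n-1)!$ and $n(2n+1)\ge10$. Therefore
$$
\frac{|f_n|}{(2n-1)!}\le\frac{10}9\left(\frac23+\frac1{12}\right)<1,\qquad\frac{|w_n|}{(2n-1)!}\le\frac1{10}+\frac23<1 .
$$
This proves (6.6). The series $h$ thus diverges, and no $\beta\le1/4$ is exceptional.

Suppose next that the exceptional values accumulate at some $\beta_0\in[0,\bar\beta]$. Along a subsequence the corresponding solutions converge to a zero $G^0$ of $F(\,\cdot\,;0,\beta_0)$. By Lemma 5.2, the holomorphic function $\beta\mapsto F(\hat G(0,\beta);0,\beta)$ has zeros accumulating at $\beta_0$. It therefore vanishes identically.

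It follows that $|h_n(\beta)|\le C(8/d)^n$ on a complex disc $|\beta-\beta_0|\le\varepsilon$. Since $h_n$ has degree at most $n$, Cauchy's estimates give
$$
|h_n(0)|\le C(8/d)^n\sum_{j=0}^n(\beta_0/\varepsilon)^j .
$$
This contradicts (6.6) at $\beta=0$. ∎

## 7. Conclusions

Lorenz's conservative five-mode model has no slow manifold, whatever the strength of the coupling $b\ne0$. The obstruction is present at every small amplitude. The orbit leaving one Hadley point misses the orbit entering the other, at their first passages through $V=0$, and no continuous graph can contain both. The logarithm of the gap is $-\pi/(2\rho)+O(|\ln\rho|)$ for every $b\neq0$. Outside a discrete set of couplings the error term is $O(1)$.

The proof separates the analysis from the question of non-vanishing. The estimates bound the splitting from below by the defect of an analytic equation, and a finite computation at a resonance shows that this defect is not identically zero. The same separation may be useful in other reversible problems where the Stokes constant is hard to evaluate.

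Some questions remain. We have not shown that the prefactor converges to the constant of [17], nor decided whether exceptional couplings occur. Connections between Hadley points that pass several times through $V=0$ are not excluded. Finally, the proof uses the reversibility and both first integrals, so it does not cover the forced and damped model of [15].

## References

[1] C. J. Amick and J. B. McLeod, *A singular perturbation problem in needle crystals*, Arch. Rational Mech. Anal., 109 (1990), pp. 139–171.

[2] I. Baldomá, M. Guardia and D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, arXiv:2412.01563.

[3] P. Birtea, M. Puta, T. S. Ratiu and R. Tudoran, *A short proof of chaos in an atmospheric system*, arXiv:math/0203155.

[4] R. Camassa, *On the geometry of an atmospheric slow manifold*, Phys. D, 84 (1995), pp. 357–397.

[5] R. Camassa and S.-K. Tin, *The global geometry of the slow manifold in the Lorenz–Krishnamurthy model*, J. Atmos. Sci., 53 (1996), pp. 3251–3264.

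[6] N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations, 31 (1979), pp. 53–98.

[7] V. Gelfreich and L. Lerman, *Almost invariant elliptic manifold in a singularly perturbed Hamiltonian system*, Nonlinearity, 15 (2002), pp. 447–457.

[8] V. Gelfreich and L. Lerman, *Separatrix splitting at a Hamiltonian $0^2i\omega$ bifurcation*, arXiv:1409.3042.

[9] S. J. Jacobs, *Existence of a slow manifold in a model system of equations*, J. Atmos. Sci., 48 (1991), pp. 893–901.

[10] K. U. Kristiansen and C. Wulff, *Exponential estimates of symplectic slow manifolds*, J. Differential Equations, 261 (2016), pp. 56–101.

[11] C. E. Leith, *Nonlinear normal mode initialization and quasi-geostrophic theory*, J. Atmos. Sci., 37 (1980), pp. 958–968.

[12] E. Lombardi, *Oscillatory Integrals and Phenomena Beyond All Algebraic Orders*, Lecture Notes in Math. 1741, Springer, 2000.

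[13] E. N. Lorenz, *Attractor sets and quasi-geostrophic equilibrium*, J. Atmos. Sci., 37 (1980), pp. 1685–1699.

[14] E. N. Lorenz, *On the existence of a slow manifold*, J. Atmos. Sci., 43 (1986), pp. 1547–1557.

[15] E. N. Lorenz and V. Krishnamurthy, *On the nonexistence of a slow manifold*, J. Atmos. Sci., 44 (1987), pp. 2940–2950.

[16] B. Malgrange, *Sur les points singuliers des équations différentielles*, Enseign. Math., 20 (1974), pp. 147–176.

[17] J. Vanneste, *Inertia–gravity wave generation by balanced motion: revisiting the Lorenz–Krishnamurthy model*, J. Atmos. Sci., 61 (2004), pp. 224–234.

[18] J. Vanneste, *Asymptotics of a slow manifold*, SIAM J. Appl. Dyn. Syst., 7 (2008), pp. 1163–1190.
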